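\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[raggedright,small,bf]{titlesec}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Scattering for wave equations with sources near the lightcone by superposition of plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lindblad and Schlue on solutions with prescribed radiation field for the wave equation with a source $n(r-t,\omega)/r^2$ near the lightcone. Their approximate solution is glued from second order expansions at null and time-like infinity. We replace it by one integral of plane waves whose amplitudes depend on $r-t$. Both asymptotic regimes can be read off from this integral, so that no expansions have to be matched, and the compatibility condition on the radiation field is not needed for existence. The same formulas give their results for cubic sources and for homogeneous asymptotics of degree $-1$ in the exterior, the latter without the Funk transform.
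\end{abstract}

\tableofcontents

\section{Introduction}

Consider the wave equation on $\mathbb{R}^{3+1}$,
\[
\Box\phi=F,\qquad \Box=-\pa_t^2+\triangle_x,
\]
and write $x=r\omega$, $q=r-t$. If the source and the data decay fast, then $r\phi$ converges along outgoing light rays to Friedlander's radiation field \cite{F62}. The sources $-F\sim n(q,\omega)/r^2$ produced by equations with the weak null condition \cite{LR03} just fail to decay fast enough. By work of Lindblad \cite{L90,L17}, the forward solution then behaves in the wave zone like
\begin{equation}\label{eq:rad}
\phi_{rad}=\frac1r\ln\frac{2r}{\jb q}\,\F_{01}(q,\omega)+\frac1r\,\F_0(q,\omega),\qquad \jb q=(1+q^2)^{1/2},
\end{equation}
and in the interior $r<t$ like a homogeneous function of degree $-1$.

The backward problem is to find a solution for which $\F_0$ is prescribed. It was solved by Lindblad and Schlue \cite{LS}. The purpose of this paper is to give a simpler proof of their theorem.

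\subsection{Scattering with sources in the wave zone.}

All estimates are stated for $t>0$, and we put
\[
v=2+t+r,\qquad q_\pm=\max(\pm q,0).
\]
We write $f\in S^{-a}$ if $f$ is smooth on $\mathbb{R}\times\Sp$ and $|(\jb q\pa_q)^j\pa_\omega^\alpha f|\les\jb q^{-a}$ for all $j,\alpha$. A prime denotes the derivative in the real variable. The cutoffs are those of \cite{LS}. Thus $\chi=\chi(\jb q/r)$ is smooth, equal to $1$ for $\jb q\le r/4$ and to $0$ for $\jb q\ge r/2$, and $\chi_{q<0}$ is a smooth function of $q$, equal to $1$ for $q\le-1$ and to $0$ for $q\ge0$. Note that $\chi=0$ where $r<v/4$. For a smooth function $f$ on the sphere let
\[
\LL f(\omega)=\frac1{2\pi}\int_{\Sp}\frac{f(\sigma)-f(\omega)}{1-\omega\cdot\sigma}\,\ud S(\sigma).
\]

\subsubsection{Quadratic source terms.}

The equation is
\begin{equation}\label{eq:main}
\Box\phi+\frac{n(q,\omega)}{r^2}\,\chi=0 .
\end{equation}
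The source determines the functions
\[
\F_{01}(q,\omega)=\frac12\int_q^\infty n(s,\omega)\,\ud s,\qquad
N(\omega)=\int_{\mathbb R}n(q,\omega)\,\ud q,\qquad
M(\omega)=\int_{\mathbb R}q\,n(q,\omega)\,\ud q,
\]
and $N_0=\frac12\LL N$, $M_0=\frac12M$. It also determines two homogeneous solutions in the interior,
\[
\Psi_1[N]=\frac1{4\pi}\int_{\Sp}\frac{N(\sigma)\,\ud S(\sigma)}{t-x\cdot\sigma},\qquad
\Psi_2[M]=-\frac1{4\pi}\int_{\Sp}\frac{M(\sigma)\,\ud S(\sigma)}{(t-x\cdot\sigma)^2}.
\]

\begin{theorem}[Quadratic sources]\label{thm:n}
Let $n\in S^{-3}$ and $\HH_0\in S^{-2}$, and set
\begin{equation}\label{eq:F0}
\F_0(q,\omega)=N_0(\omega)\chi_{q<0}+M_0(\omega)\frac q{\jb q^2}\chi_{q<0}+\HH_0(q,\omega).
\end{equation}
Then \eqref{eq:main} has exactly one smooth solution $\phi$ such that
\begin{alignat}{2}
|\phi-\phi_{rad}|&\les\jb{q_-}\frac{\ln v}{v^2},&\qquad&(r\ge v/4),\label{eq:wavezone}\\
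\big|\phi-\Psi_1[N]-\Psi_2[M]\big|&\les\frac{\ln v}{v\,q^2},&&(q\le-1).\label{eq:interior}
\end{alignat}
\end{theorem}

The region $r\ge v/4$ contains the wave zone and the exterior, up to a bounded set. For $r/t\le c<1$, \eqref{eq:interior} gives $\phi=\Psi_1[N]+O(t^{-2})$ and identifies the next term.

Theorem~\ref{thm:n} contains \cite[Theorem 1.1]{LS}. There it is assumed that $n\in S^{-2-2\gamma}$ with $1/2\le\gamma<1$, and in addition that $\HH_0$ satisfies a compatibility condition $\int\HH_0\,\ud q=\mathcal P(\omega)$, with $\mathcal P$ determined by $n$. We explain in Section~\ref{sec:compat} what this condition controls, and why the two constructions give the same solution when it holds.

As in \cite{LS}, the solution is a sum $\phi=\psi_{asym}+\psi_{rem}$, where the remainder is obtained from the backward fundamental solution. The difference lies in $\psi_{asym}$. Lindblad and Schlue solve transport equations for a second order expansion at null infinity, expand $\Psi_1$ and $\Psi_2$ at the lightcone, match the coefficients with the help of an elliptic equation on $\Sp$, and glue at $q\sim-r^{1/2}$. We take instead, in all of spacetime,
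\begin{equation}\label{eq:ansatz}
\psi_{asym}(t,x)=\frac1{2\pi}\int_{\Sp}\Big[-\F_{01}(q,\sigma)\frac{p}{\jb p^2}+G'(p,\sigma)\Big]_{p=x\cdot\sigma-t}\ud S(\sigma),\qquad G=\F_0-\LL\F_{01}.
\end{equation}
This is a variation of constants. If $\F_{01}$ did not depend on $q$, then \eqref{eq:ansatz} would be a superposition of plane waves, and so a free wave. The dependence on $q$ produces the source. The interior asymptotics follow by expanding the integrand for large $-p$. The wave zone asymptotics and the error in the equation follow from two elementary identities.

\subsubsection{Cubic source terms.}

For cubic sources only the second term of \eqref{eq:ansatz} is needed.

\begin{theorem}[Cubic sources]\label{thm:m}
Let $m,\widetilde\G_0\in S^{-2}$, and set
\[
\mu=\frac1{4\pi}\int_{\Sp}\int_{\mathbb R}m\,\ud q\,\ud S,\qquad \G_0=\mu\jb q^{-1}\chi_{q<0}+\widetilde\G_0 .
\]
Then $\Box\phi+\chi\,m(q,\omega)/r^3=0$ has a smooth solution such that
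\begin{equation}\label{eq:cubic}
\Big|\phi-\frac{\G_0}r\Big|\les\frac{\ln v}{v^2}\quad(r\ge v/4),\qquad
\Big|\phi-\frac{2\mu}{t^2-r^2}\Big|\les\frac{\ln v}{v\,q^2}\quad(q\le-1).
\end{equation}
As $r\to\infty$ with $q,\omega$ fixed, $\phi=\G_0/r+\G_1/r^2+o(r^{-2})$, where
\begin{equation}\label{eq:G1}
\G_1(q,\omega)=-\frac\mu2+\frac12\int_{-\infty}^q(m+\triangle_\omega\G_0)(s,\omega)\,\ud s .
\end{equation}
\end{theorem}

The compatibility condition of \cite[Theorem 1.2]{LS} is $\triangle_\omega\int\widetilde\G_0\,\ud q=\mu-\int m\,\ud q$. By \eqref{eq:G1} it holds precisely when $\G_1=-\frac12\int_q^\infty(m+\triangle_\omega\G_0)\,\ud s$. This is the coefficient found in \cite[Section 5.7]{LS}; the term $\triangle_\omega\G_0$ is not displayed in the introduction there.

\subsection{Radiation fields that do not decay in the exterior.}

Without a source, $\F_{01}$ is independent of $q$ and \eqref{eq:ansatz} is an exact solution.

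\begin{theorem}[Homogeneous asymptotics in the exterior]\label{thm:ext}
Let $N_{01},N_0^{ext}\in C^\infty(\Sp)$.

\textup{(i)} There is exactly one smooth solution $\phi_1$ of $\Box\phi_1=0$ in $0\le t<r$ which is homogeneous of degree $-1$ and satisfies, uniformly in $\omega$,
\[
r\phi_1-N_{01}(\omega)\ln\frac{2r}{r-t}\longrightarrow N_0^{ext}(\omega)\qquad(t/r\to1).
\]

\textup{(ii)} Let $\F_{01}=N_{01}$. Suppose that $\F_0'\in S^{-2}$, and that $\F_0$ tends to $\LL N_{01}$ as $q\to-\infty$ and to $N_0^{ext}$ as $q\to+\infty$. Then $\Box\phi=0$ has a smooth solution with
\[
|\phi-\phi_{rad}|\les\jb q\frac{\ln v}{v^2},\qquad(r\ge v/4).
\]
As $\lambda\to\infty$, $\lambda\phi(\lambda t,\lambda x)$ tends to $\Psi_1[2N_{01}]$ for $r<t$, and to $\phi_1$ for $0\le t<r$.
\end{theorem}

Part (i) is \cite[Theorem 1.3]{LS}, whose proof there rests on the inversion of the Funk transform. Part (ii) covers all the radiation fields of \cite[Theorem 1.5]{LS}. The factor $2$ is the normalisation $\F_{01}(-\infty,\cdot)=N/2$ used above.

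\subsection{Comments on earlier work.}

The representation of free waves by plane waves goes back to Whittaker \cite{W03}. The second term of \eqref{eq:ansatz} is the classical formula for the free wave with a given radiation field; see Friedlander \cite{F73}, and Li, Shen and Wei \cite{LSW24} for all dimensions. Herdegen \cite{H95,H22} uses such integrals for radiation fields that do not decay and for homogeneous solutions outside the lightcone. Yu \cite{Y24} shows that they describe the interior asymptotics for a quasilinear equation.

The first term of \eqref{eq:ansatz} is modelled on Lindblad's formula for the forward solution \cite{L90,L17}, in which the plane waves $(t+s-x\cdot\sigma)^{-1}$ are integrated against $n(s,\sigma)$ over $s>r-t$. We replace them by a single smooth profile.

The form \eqref{eq:F0} of the data, the functions $\Psi_1$, $\Psi_2$, and the treatment of the remainder by comparison with a radial solution are taken from \cite{LS}. The comparison argument goes back to John \cite{J79}. The reduction to Legendre's equation in Section~\ref{sec:ext} is standard; see for example \cite{FH24}. For scattering with decaying radiation fields by energy methods see \cite{LS23}, and for a polyhomogeneous scattering theory near space-like infinity see \cite{KK25}. No result of these papers is used in our proofs.

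\subsection{Structure of the paper}

Section~\ref{sec:plane} contains the two identities for superpositions of plane waves. Theorem~\ref{thm:n} is proven in Section~\ref{sec:quad}, using three standard facts which we verify in Appendix~\ref{app}. Sections~\ref{sec:cubic} and~\ref{sec:ext} give the proofs of Theorems~\ref{thm:m} and~\ref{thm:ext}, and are not needed for Theorem~\ref{thm:n}.

\section{Superpositions of plane waves and their behaviour in the wave zone}\label{sec:plane}

\subsection{Coordinates on the sphere of directions.}

Fix $(t,r\omega)$ with $r>0$, and for $\sigma\in\Sp$ write
\[
y=1-\omega\cdot\sigma\in[0,2],\qquad p=x\cdot\sigma-t=q-ry\in[-t-r,\,q].
\]
Let $\bar f(\omega,y)$ be the average of $f\in C^\infty(\Sp)$ over the circle on which $y$ is fixed. Then
\[
\frac1{2\pi}\int_{\Sp}f\,\ud S=\int_0^2\bar f(\omega,y)\,\ud y,\qquad \bar f(\omega,0)=f(\omega),\qquad\bar f(\omega,2)=f(-\omega),
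\]
and by Lemma~\ref{lem:avg},
\begin{equation}\label{eq:lip}
|\pa_y\bar f|\le\|f\|,\qquad\text{where}\quad\|f\|=\sup_{\Sp}\big(|f|+|\triangle_\omega f|\big).
\end{equation}
In particular $\LL f=\int_0^2y^{-1}(\bar f(\omega,y)-f(\omega))\,\ud y$ is bounded by $2\|f\|$. Since $\LL$ commutes with rotations and with $\pa_q$, it preserves $C^\infty(\Sp)$ and each class $S^{-a}$.

If $r<v/4$, then $q=2r+2-v<2-v/2$, so that
\begin{equation}\label{eq:deep}
\jb p\sim v\quad\text{for all }p\in[-t-r,\,q],\qquad(r<v/4).
\end{equation}
Using this for $r<v/4$, and integrating directly for $r\ge v/4$, we have everywhere
\begin{equation}\label{eq:log}
\frac1{2\pi}\int_{\Sp}\frac{\ud S}{\jb p}=\int_0^2\frac{\ud y}{\jb{q-ry}}=\frac1r\int_{-t-r}^q\frac{\ud p}{\jb p}\les\frac{\ln v}v .
\end{equation}

\subsection{The free wave with a given radiation field.}

For a smooth function $g$ on $\mathbb R\times\Sp$ let
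\[
W[g](t,x)=\frac1{2\pi}\int_{\Sp}g'(x\cdot\sigma-t,\sigma)\,\ud S(\sigma).
\]
The integrand is a plane wave, so $W[g]$ is smooth and $\Box W[g]=0$.

\begin{lemma}\label{lem:W}
We have
\begin{equation}\label{eq:W}
rW[g]=g(q,\omega)-g(-t-r,-\omega)+\int_0^2(\pa_y\bar g)(q-ry,\omega,y)\,\ud y .
\end{equation}
If $\|g(p,\cdot)\|\le B/\jb p$ for all $p\le q$, then $|rW[g]-g(q,\omega)|\les B\,v^{-1}\ln v$, with an absolute constant.
\end{lemma}

\begin{proof}
Integrate $\frac{\ud}{\ud y}\,\bar g(q-ry,\omega,y)=-r\bar g'+\pa_y\bar g$ over $0<y<2$. This gives \eqref{eq:W}, and the estimate follows from \eqref{eq:lip} and \eqref{eq:log}.
\end{proof}

\subsection{The free wave with a given logarithmic term.}

For $A\in C^\infty(\Sp)$ let
\[
V[A](t,x)=\frac1{2\pi}\int_{\Sp}A(\sigma)\,k(x\cdot\sigma-t)\,\ud S(\sigma),\qquad k(p)=-\frac p{\jb p^2}=-\frac{\ud}{\ud p}\ln\jb p .
\]
We will use twice the function
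\begin{equation}\label{eq:e}
e(q,p)=1+(p-q)k(p)=\frac{1+qp}{1+p^2},\qquad e(q,q)=1,\qquad|\pa_q^a\pa_p^b\,e|\les\frac{\jb q}{\jb p^{1+b}} .
\end{equation}

\begin{lemma}\label{lem:V}
For $r\ge v/4$,
\[
\Big|rV[A]-A(\omega)\ln\frac{2r}{\jb q}-\LL A(\omega)\Big|\les\|A\|\,\jb q\,\frac{\ln v}v .
\]
\end{lemma}

\begin{proof}
Write $\bar A(\omega,y)=A(\omega)+(\bar A(\omega,y)-A(\omega))$ in $rV[A]=\int_0^2\bar A(\omega,y)\,rk(q-ry)\,\ud y$. Integrate the first part exactly, and use $rk(p)=(1-e(q,p))/y$ in the second. This gives
\[
rV[A]=A(\omega)\ln\frac{\jb{t+r}}{\jb q}+\LL A(\omega)-\int_0^2\frac{\bar A(\omega,y)-A(\omega)}y\,e(q,q-ry)\,\ud y .
\]
The integral has the stated bound by \eqref{eq:lip}, \eqref{eq:e} and \eqref{eq:log}. Finally $\jb{t+r}$ and $2r$ are comparable to $v$ and differ by at most $1+|q|$, so their logarithms differ by $O(\jb q/v)$.
\end{proof}

\section{Construction of the scattering solution for quadratic source terms}\label{sec:quad}

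In the notation of Section~\ref{sec:plane}, \eqref{eq:ansatz} reads
\[
\psi_{asym}=U+W[G],\qquad U(t,x)=V[\F_{01}(r-t,\cdot)](t,x).
\]
Since $n\in S^{-3}$, we have $\F_{01}-\frac12N\chi_{q<0}\in S^{-2}$. Hence the term $N_0\chi_{q<0}=\frac12\LL N\chi_{q<0}$ of \eqref{eq:F0} cancels in $G=\F_0-\LL\F_{01}$, and
\begin{equation}\label{eq:G}
G-M_0\frac q{\jb q^2}\chi_{q<0}\in S^{-2},\qquad\text{in particular}\quad G\in S^{-1}.
\end{equation}

\subsection{The asymptotic solution in the wave zone and in the interior.}\label{sec:asym}

Let $r\ge v/4$. Apply Lemma~\ref{lem:V} with $A=\F_{01}(q,\cdot)$, for which $\|A\|\jb q\les\jb{q_-}$, and Lemma~\ref{lem:W} with $g=G$. We obtain
\[
r\psi_{asym}=\F_{01}\ln\frac{2r}{\jb q}+\LL\F_{01}+G+O\Big(\jb{q_-}\frac{\ln v}v\Big).
\]
Since $\LL\F_{01}+G=\F_0$, this is \eqref{eq:wavezone} for $\psi_{asym}$.

Let $q\le-1$. Then $p\le q\le-1$ for every $\sigma$, and
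\[
\F_{01}(q,\sigma)=\frac{N(\sigma)}2+O(q^{-2}),\qquad k(p)=-\frac1p+O(|p|^{-3}),\qquad G'(p,\sigma)=-\frac{M(\sigma)}{2p^2}+O(|p|^{-3}).
\]
So the integrand of \eqref{eq:ansatz} is $-N/(2p)-M/(2p^2)+O(q^{-2}|p|^{-1})$. Integrating and using \eqref{eq:log} gives \eqref{eq:interior} for $\psi_{asym}$.

\subsection{The error in the equation.}

\begin{lemma}\label{lem:error}
The function $R=\Box\psi_{asym}+\chi n/r^2$ satisfies, for every $j\ge0$,
\begin{equation}\label{eq:R}
|\pa_t^jR|\les\frac{\ln v}{r\,v^2\jb q^2},\qquad(r>0).
\end{equation}
\end{lemma}

\begin{proof}
Only $U$ contributes to $\Box\psi_{asym}$. If $\Box w=0$ and $a$ is a function of $q$ alone, then
\[
\Box(aw)=\frac{2a'}r\,(\pa_t+\pa_r)(rw).
\]
We take $a=\F_{01}(q,\sigma)$, so that $2a'=-n$, and $w=k(p)$. As $r(\pa_t+\pa_r)p=p-q$, we have $(\pa_t+\pa_r)(rw)=k+(p-q)k'=\pa_pe$. Therefore
\[
\Box U=-\frac1{2\pi r}\int_{\Sp}\pa_p\big[n(q,\sigma)\,e(q,p)\big]\,\ud S(\sigma).
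\]
Under the integral $\pa_t$ acts as $-\pa_q-\pa_p$. Thus at each point
\[
\pa_t^j\Box U=-\frac1rW[g],\qquad g(p,\sigma)=(-\pa_q-\pa_p)^j\big[n(q,\sigma)\,e(q,p)\big],
\]
where $q$ is frozen at its value at that point. By \eqref{eq:e},
\[
g(q,\omega)=(-\pa_q)^jn(q,\omega),\qquad\|g(p,\cdot)\|\les\jb q^{-2}\jb p^{-1},\qquad|g'(p,\sigma)|\les\jb q^{-2}\jb p^{-2}.
\]

If $r\ge v/4$, Lemma~\ref{lem:W} gives $|\pa_t^j(\Box U+n/r^2)|\les r^{-2}\jb q^{-2}v^{-1}\ln v$. Moreover $\jb q\ge r/4$ on the support of $1-\chi$, so $|\pa_t^j((1-\chi)n/r^2)|\les r^{-3}\jb q^{-2}$. This proves \eqref{eq:R} in this region.

If $r<v/4$, then $\chi=0$, and the bound for $g'$ together with \eqref{eq:deep} gives $|\pa_t^jR|\les r^{-1}\jb q^{-2}v^{-2}$.
\end{proof}

The function $U$ need not be smooth on the axis $r=0$, but it is locally Lipschitz. The boundary terms in Green's formula on the cylinder $r=\epsilon$ are therefore $O(\epsilon^2)$, and $\Box\psi_{asym}=R-\chi n/r^2$ holds across the axis in the sense of distributions.

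\subsection{The remainder, and the proof of Theorem~\ref{thm:n}.}\label{sec:rem}

Let $E_-$ be the backward fundamental solution of $-\Box$, and set
\[
\psi_{rem}=E_-*R,\qquad\phi=\psi_{asym}+\psi_{rem}.
\]
By \eqref{eq:R} and Lemma~\ref{lem:radial}, $\phi$ solves \eqref{eq:main} in $t>0$ in the sense of distributions, and
\begin{equation}\label{eq:rem}
|\pa_t^j\psi_{rem}|=|E_-*\pa_t^jR|\les\frac{\ln v}{v^2\jb{q_-}} .
\end{equation}
This is bounded by the right hand sides of \eqref{eq:wavezone} and \eqref{eq:interior}. So both estimates hold for $\phi$, by Section~\ref{sec:asym}. All time derivatives of $\psi_{asym}$ and $\psi_{rem}$ are locally bounded, so $\phi$ extends to a smooth solution on $\mathbb R^{3+1}$ by Lemma~\ref{lem:reg}(i).

For uniqueness, use \eqref{eq:wavezone} where $q\ge-t^{1/2}$ and \eqref{eq:interior} where $q\le-t^{1/2}$. The difference of two solutions with these bounds is then $O(t^{-3/2}\ln t)$ as $t\to\infty$, uniformly in $x$. It vanishes by Lemma~\ref{lem:reg}(ii). This completes the proof of Theorem~\ref{thm:n}.\qed

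\subsection{The compatibility condition.}\label{sec:compat}

We add two comments on the relation to \cite{LS}.

First, suppose that $\HH_0$ satisfies their compatibility condition. Their solution is within $O(v^{-2}\ln v)$ of a function which interpolates, at $q\sim-r^{1/2}$, between $\phi_{rad}+O(\jb{q_-}v^{-2}\ln v)$ and $\Psi_1[N]+\Psi_2[M]$; see \cite[Sections 5.5, 5.6]{LS}. It therefore differs from ours by $O(t^{-3/2}\ln t)$, and the two coincide by Lemma~\ref{lem:reg}(ii).

Second, $U$ and $R$ do not depend on $\HH_0$. Adding $H\in S^{-2}$ to $\HH_0$ thus adds exactly $W[H]$ to $\phi$. Put $K=\int H\,\ud q$. Changing variables to $p=q-ry$ in \eqref{eq:W}, we find by dominated convergence that
\[
r^2W[H]\longrightarrow\pa_y\bar K(\omega,1-t/r),\qquad(r\to\infty,\ t/r\in[0,1)\text{ fixed}).
\]
By Lemma~\ref{lem:avg}, this limit vanishes on all such rays if and only if $K$ is constant. So $\int\HH_0\,\ud q$ governs a term of degree $-2$ at space-like infinity, which is smaller than the bound $v^{-2}\ln v$ for the remainder in either construction. This agrees with the observation in \cite[Section 1.2.3]{LS} that the condition can be dropped if homogeneous terms are allowed in the exterior.

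\section{Construction of the scattering solution for cubic source terms}\label{sec:cubic}

We prove Theorem~\ref{thm:m}. The source $R=\chi m/r^3$ already satisfies \eqref{eq:R}, so we can take
\[
\phi=W[\G_0]+E_-*R .
\]
As in Section~\ref{sec:rem}, this is a smooth solution, and $E_-*R$ obeys \eqref{eq:rem}. The first bound in \eqref{eq:cubic} follows from Lemma~\ref{lem:W}. The second follows from \eqref{eq:log}, because $\G_0'=\mu p^{-2}+O(|p|^{-3})$ for $p\le-1$, and $\frac1{2\pi}\int p^{-2}\,\ud S=2/(t^2-r^2)$.

Now let $r\to\infty$ with $q,\omega$ fixed. Since $\mu$ is a constant, $|\pa_y\bar\G_0|\les\jb p^{-2}$ by Lemma~\ref{lem:avg}. By \eqref{eq:W}, the same lemma and dominated convergence,
\begin{align*}
r^2W[\G_0]-r\G_0(q,\omega)&=-r\G_0(-t-r,-\omega)+\int_{-t-r}^q(\pa_y\bar\G_0)\Big(p,\omega,\frac{q-p}r\Big)\ud p\\
&\longrightarrow-\frac\mu2+\frac12\int_{-\infty}^q\triangle_\omega\G_0(p,\omega)\,\ud p .
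\end{align*}
For the other term we use \eqref{eq:null} with $\xi=2r\zeta$:
\[
r^2E_-*R=\frac1{4\pi}\int_{-q}^{2r-q}\int_{1-q/2r}^\infty\int_0^{2\pi}\frac{r^2}{\rho^2}\,\chi\,m(-\eta,\sigma)\,\ud\varphi\,\ud\zeta\,\ud\eta .
\]
On the support of $\chi$ we have $\rho\ge\xi/4$, so the integrand is $O(\zeta^{-2}\jb\eta^{-2})$. For fixed $\eta$ and $\zeta$ we have $\rho/r\to\zeta$ and $\chi\to1$, and $\sigma\to\omega$ by \eqref{eq:angle}. The limit is therefore $\frac12\int_{-\infty}^qm(s,\omega)\,\ud s$. Adding the two limits gives \eqref{eq:G1}.\qed

\section{Free waves with homogeneous asymptotics in the exterior of the lightcone}\label{sec:ext}

We prove Theorem~\ref{thm:ext}. Write $A=N_{01}$, let $\F_0$ be as in part (ii), and set
\[
\phi=V[A]+W[G],\qquad G=\F_0-\LL A .
\]
Such a function $\F_0$ exists for any $N_{01}$ and $N_0^{ext}$, so this also serves for part (i).

\subsection{The wave zone and the interior.}

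The function $\phi$ is a smooth free wave. Since $G'\in S^{-2}$ and $G\to0$ as $p\to-\infty$, we have $\|G(p,\cdot)\|\les\jb{q_+}/\jb p$ for $p\le q$. Lemmas~\ref{lem:W} and~\ref{lem:V} give the estimate for $r\ge v/4$. For $q\le-1$ the integrand of $\phi$ is $-A/p+O(p^{-2})$, so $\phi=\Psi_1[2A]+O(q^{-2})$. This gives the limit in the interior.

\subsection{The homogeneous solution in the exterior.}

Fix $s=1-t/r\in(0,1]$, so that $p=r(s-y)$, and let $r\to\infty$. As $p\to+\infty$, $G(p,\cdot)$ tends in $C^2(\Sp)$ to $D=N_0^{ext}-\LL A$. So \eqref{eq:W} gives
\[
rW[G]\longrightarrow D(\omega)+\int_0^s\pa_y\bar D(\omega,y)\,\ud y=\bar D(\omega,s).
\]
Moreover
\[
rV[A]=\bar A(\omega,s)\ln\frac{\jb{t+r}}{\jb q}+\int_0^2\big(\bar A(\omega,y)-\bar A(\omega,s)\big)\frac{y-s}{(y-s)^2+r^{-2}}\,\ud y .
\]
By \eqref{eq:lip} and dominated convergence, $\lambda\phi(\lambda t,\lambda x)$ converges, locally boundedly, to
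\[
\phi_1=\frac1r\Big(\bar A(\omega,s)\ln\frac{2-s}s+\int_0^2\frac{\bar A(\omega,y)-\bar A(\omega,s)}{y-s}\,\ud y+\bar D(\omega,s)\Big).
\]
This function is homogeneous of degree $-1$ and smooth for $0<s<2$. As a limit of solutions it solves the wave equation. When $s\to0$ we have, uniformly in $\omega$, that $\bar A(\omega,s)=A(\omega)+O(s)$, the integral tends to $\LL A$, and $\bar D\to D$. Since $\LL A+D=N_0^{ext}$, $\phi_1$ has the behaviour required in part (i).

\subsection{Uniqueness.}

The difference of two solutions as in part (i) has the form $r^{-1}f(\tau,\omega)$ with $\tau=t/r$. Here $f\to0$ uniformly as $\tau\to1$, and
\[
\pa_\tau\big((1-\tau^2)\pa_\tau f\big)-\triangle_\omega f=0 .
\]
The coefficient in $f$ of a spherical harmonic of degree $\ell$ thus solves Legendre's equation, and equals $aP_\ell(\tau)+bQ_\ell(\tau)$. Since $Q_\ell$ is unbounded at $\tau=1$ and $P_\ell(1)=1$, we get $a=b=0$. Hence $f=0$.\qed

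\appendix

\section{Appendix: three standard facts}\label{app}

\subsection{Averages over circles.}

\begin{lemma}\label{lem:avg}
Let $f\in C^\infty(\Sp)$. Then $|\pa_y\bar f(\omega,y)|\le\sup|\triangle_\omega f|$ for $0<y<2$, and $\pa_y\bar f(\omega,y)\to\frac12\triangle_\omega f(\omega)$ as $y\to0$.
\end{lemma}

\begin{proof}
The cap $C=\{\sigma:1-\omega\cdot\sigma<y\}$ has area $2\pi y$. By the divergence theorem,
\[
2\pi\,y(2-y)\,\pa_y\bar f=\int_C\triangle_\omega f\,\ud S=-\int_{\Sp\setminus C}\triangle_\omega f\,\ud S .
\]
The first equality gives the limit, and the bound for $y\le1$. The second gives the bound for $y\ge1$.
\end{proof}

\subsection{The radial estimate.}

The backward solution of $-\Box\psi=R$ is
\[
E_-*R\,(t,x)=\frac1{4\pi}\int_{\mathbb R^3}\frac{R(t+|x-z|,z)}{|x-z|}\,\ud z .
\]

\begin{lemma}\label{lem:radial}
Suppose that $|R|\le r^{-1}v^{-2}\jb q^{-2}\ln v$ in $t>0$. Then the integral converges absolutely for $r>0$, it solves $-\Box\psi=R$ in the sense of distributions, and
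\[
|E_-*R|\les\frac{\ln v}{v^2\jb{q_-}} .
\]
\end{lemma}

\begin{proof}
Write $z=\rho\sigma$ and $d=|x-z|$, and let $\varphi$ be the angle about the axis $\omega$. Then $\ud z=r^{-1}\rho\,d\;\ud\rho\,\ud d\,\ud\varphi$ on the set $|\rho-d|\le r\le\rho+d$. In the variables $\xi=t+d+\rho$ and $\eta=t+d-\rho$ this set is a product, and
\begin{equation}\label{eq:null}
E_-*R=\frac1{8\pi r}\int_{t-r}^{t+r}\int_{t+r}^\infty\int_0^{2\pi}\rho\,R\Big(\frac{\xi+\eta}2,\rho\sigma\Big)\,\ud\varphi\,\ud\xi\,\ud\eta ,
\end{equation}
where
\begin{equation}\label{eq:angle}
\rho=\frac{\xi-\eta}2,\qquad1-\omega\cdot\sigma=\frac{(\eta+q)(\xi-t-r)}{2r\rho} .
\end{equation}
The assumed bound for $\rho R$ is also a product, so
\[
E_-*|R|\le\frac1{4r}\int_{t-r}^{t+r}\frac{\ud\eta}{\jb\eta^2}\cdot\int_{t+r}^\infty\frac{\ln(2+\xi)}{(2+\xi)^2}\,\ud\xi .
\]
The second factor equals $(1+\ln v)/v$. The first is $O(1/(r\jb{q_-}))$ in general, and $O(v^{-2})$ for $r<v/4$ by \eqref{eq:deep}. So it is always $O(1/(v\jb{q_-}))$. This proves the estimate. The equation then follows from Fubini's theorem, since $E_-$ is a fundamental solution.
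\end{proof}

\subsection{Regularity and uniqueness.}

\begin{lemma}\label{lem:reg}
Let $F\in C^\infty(\mathbb R^{3+1})$, and let $\Box\phi=F$ in $t>0$ in the sense of distributions.

\textup{(i)} If $\pa_t^j\phi$ is locally bounded for every $j\ge0$, then $\phi$ is smooth and extends to a smooth solution on $\mathbb R^{3+1}$.

\textup{(ii)} If $\phi$ is smooth, $F=0$, and $t\sup_x|\phi(t,x)|\to0$ as $t\to\infty$, then $\phi=0$.
\end{lemma}

\begin{proof}
(i) We have $(\pa_t^2+\triangle_x)\pa_t^j\phi=2\pa_t^{j+2}\phi+\pa_t^jF$. If all $\pa_t^j\phi$ lie in $H^s_{loc}$, then by interior regularity for the Laplacian on $\mathbb R^4$ they all lie in $H^{s+2}_{loc}$. Starting from $s=0$, we see that $\phi$ is smooth. We extend it by solving the Cauchy problem from $t=1$.

(ii) Let $w$ be the convolution of $\phi$ with a test function supported in the unit ball of $\mathbb R^4$. Then $\Box w=0$ for $t>1$, and both $w$ and $\pa w$ are $o(1/t)$ uniformly in $x$. Kirchhoff's formula with data at time $T>t$ gives
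\[
|w(t,x)|\le\sup|w(T,\cdot)|+2T\sup|\pa w(T,\cdot)|\longrightarrow0\qquad(T\to\infty).
\]
Hence $w=0$ for every such test function, and $\phi=0$ for $t>1$. By uniqueness for the Cauchy problem, $\phi=0$.
\end{proof}

\end{document}
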